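\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Sums of Pinned Distances at the Falconer Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $E\subseteq\R^2$ is analytic and $\dim_H(E)>1$, then for every pin $x$ outside a set of Hausdorff dimension at most one, the sumset $\Delta_xE+\Delta_xE$ and the difference set $\Delta_xE-\Delta_xE$ of the pinned distance set have positive Lebesgue measure. No regularity of $E$ is assumed, and the threshold $1$ is sharp. The pinned Falconer conjecture, which asks for the same conclusion for $\Delta_xE$ itself, remains open.

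We also treat two different sets. If $Y_1,Y_2\subseteq\R^2$ have dimension at most one, the pins for which $\Delta_xY_1+\Delta_xY_2$ is null form a set of dimension at most $3-\dim_H(Y_1)-\dim_H(Y_2)$. Finally, we show that any threshold below $4/3$ for planar distance sets to contain an interval would improve the Bambah--Chowla bound on gaps between sums of two squares.
\end{abstract}

\maketitle

\section{Introduction}

The distance set of $E\subseteq\R^n$ is
\begin{equation*}
\Delta E=\{|x-y|:x,y\in E\}.
\end{equation*}
Falconer's conjecture \cite{Fal85} states that $\Delta E$ has positive measure if $E$ is compact and $\dim_H(E)>\frac n2$. In the plane, his sufficient condition $\dim_H(E)>\frac32$ was lowered to $\frac43$ by Wolff \cite{Wol99} and to $\frac54$ by Guth, Iosevich, Ou and Wang \cite{GIOW}. OpenAI recently proved the conjecture in all dimensions \cite{OAI}. Further proofs along the same lines appear in \cite{ILLLR} and \cite{BIY}.

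These proofs average over both endpoints of a distance, and they leave open the corresponding problem for the \emph{pinned} distance sets
\begin{equation*}
\Delta_xE=\{|x-y|:y\in E\}.
\end{equation*}
From now on we work in $\R^2$. There the pinned conjecture says that $\dim_H(E)>1$ should force $\Leb(\Delta_xE)>0$ for some $x\in E$, where $\Leb$ is Lebesgue measure.

This conclusion was proved for $\dim_H(E)>\frac32$ by Peres and Schlag \cite{PS00}, for $\dim_H(E)>\frac43$ by Liu \cite{Liu19}, and for $\dim_H(E)>\frac54$ in \cite{GIOW}. Closer to dimension one, the known results are of two kinds. The first kind assumes regularity. Shmerkin \cite{Shm19} obtained $\dim_H(\Delta_xE)=1$ when $\dim_H(E)=\dim_P(E)>1$, and Fiedler and Stull \cite{FS23} when
\begin{equation*}
\dim_P(E)-1<\tfrac{3+\sqrt5}{2}\,(\dim_H(E)-1).
\end{equation*}
Gan, Liu and Wu \cite{GLW} obtained positive measure under other conditions on the two dimensions. All of these hypotheses shrink to exact regularity as $\dim_H(E)$ decreases to $1$. The second kind applies to all sets but gives a lower bound smaller than $1$ for the dimension of $\Delta_xE$; see \cite{KS19,Stu22,FS23,IY26}.

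We do not prove the pinned conjecture. We prove that its conclusion holds after one addition, at the conjectured threshold and for all analytic sets.

\begin{thm}\label{thm:main}
Let $E\subseteq\R^2$ be analytic with $\dim_H(E)>1$, and let $\tau\neq0$ be real. For all $x\in\R^2$ outside a set of Hausdorff dimension at most one, the set
\begin{equation*}
\Delta_xE+\tau\Delta_xE=\{|x-y|+\tau|x-z|:y,z\in E\}
\end{equation*}
has positive Lebesgue measure. In particular, there is a set $F\subseteq E$ with $\dim_H(E\setminus F)\le1$ such that $\Delta_xE+\Delta_xE$ and $\Delta_xE-\Delta_xE$ have positive measure for all $x\in F$.
\end{thm}

The threshold is sharp. There is a compact set $E$ of dimension one such that $\Delta_xE+\tau\Delta_xE$ is null for every $x\in E$ and every rational $\tau$; see Section \ref{sec:sharp}. To our knowledge, the conclusion of Theorem \ref{thm:main} was previously available for general sets only when $\dim_H(E)>\frac54$, as a consequence of \cite{GIOW}. The closest problem in the literature is that of Borges, Iosevich and Ou \cite{BIO}, who combine the two distances in the form $(|x-y|^2+|x-z|^2)^{1/2}$; see also \cite{GGPP}.

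A sum of two sets of positive measure contains an interval, so Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:interval}
Let $E\subseteq\R^2$ be analytic with $\dim_H(E)>1$. For all $x$ outside a set of Hausdorff dimension at most one, the sum of four copies of $\Delta_xE$ contains an interval.
\end{cor}

Theorem \ref{thm:main} is the case $Y_1=Y_2=E$ of an exceptional set estimate in which the two distances are measured to different sets, possibly of dimension less than one.

\begin{thm}\label{thm:general}
Let $Y_1,Y_2\subseteq\R^2$ be nonempty analytic sets, let $d_j=\min\{1,\dim_H(Y_j)\}$, and let $\tau\ne0$. Then
\begin{equation*}
\dim_H\{x\in\R^2:\Leb(\Delta_xY_1+\tau\Delta_xY_2)=0\}\le3-d_1-d_2.
\end{equation*}
\end{thm}

This is the exponent that the method of \cite{PS00} would give if the functions $x\mapsto|x-y|+\tau|x-z|$ formed a transversal family, but they do not. Take $\tau=1$, move $y$ toward $x$ to a point $y'$, and move $z$ away from $x$ by the same amount to a point $z'$. The old and new functions then agree to first order at $x$. Our proof rests on the fact that such a tangency is an equality $|y-y'|=|z-z'|$ between two \emph{unpinned} distances. A bilinear estimate uses this to bound the pinned problem by a Mattila integral \cite{Mat87}, and the method of \cite{OAI} controls that integral.

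The other standard strengthening of Falconer's conjecture asks for $\Delta E$ to contain an interval \cite[Chapter 4]{Mat15}. In the plane, Mattila and Sj\"olin \cite{MS99} proved this for $\dim_H(E)>\frac32$. Our last result is an elementary arithmetic barrier for this problem.

\begin{thm}\label{thm:gaps}
Let $1\le s_0<2$, and suppose that $\Delta E$ contains an interval for every compact $E\subseteq\R^2$ with $\dim_H(E)>s_0$. Then for every $\gamma>1-1/s_0$ and all large $n$, the interval $[n,n+n^\gamma]$ contains a sum of two squares.
\end{thm}

Any $s_0<\frac43$ would therefore lower the exponent $\frac14$ proved by Bambah and Chowla \cite{BC47} in 1947.

The paper is organized as follows. Section 2 fixes notation, states the two results of geometric measure theory that we quote, and records some Fourier estimates. Section 3 bounds the Mattila integral of a measure after a small set of directions has been discarded at each point. Section 4 contains the passage from this unpinned estimate to sums of pinned distances. Section 5 deduces Theorem \ref{thm:general} and gives the sharpness example. Section 6, which is independent of the others, proves Theorem \ref{thm:gaps}.

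\begin{remark}
The method of Section 3 is not new. Its two reductions, and the potential that pays for them, are due to OpenAI \cite{OAI}. We learned them from \cite{ILLLR} and \cite{BIY}, and we follow \cite{ILLLR} in phrasing the argument through Mattila integrals and in choosing the intermediate scale as a minimizer. A precursor for well-spaced sets is \cite{GSW}. We give a full proof because we need a different statement, for one measure of arbitrary dimension and with discarded directions that do not refer to any second set. Readers who know the method may take Theorem \ref{thm:mattila} as given and go on to Section 4.
\end{remark}

\section{Preliminaries}

\subsection{Notation and conventions}
We write $e(t)=e^{2\pi it}$ and $\wh\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$. Directions are elements $\theta$ of $\T=\R/\Z$. We put $\omega_\theta=(\cos2\pi\theta,\sin2\pi\theta)$ and $\omega_\theta^\perp=\omega_{\theta+1/4}$, and $\arg v\in\T$ is the direction of $v\neq0$. For an arc $I$, the arc $\lambda I$ has the same center and $\lambda$ times the length, and $\omega_I$ is the unit vector at the center. The family of dyadic squares of side $2^{-n}$ is $\D_n$, and $x_P$ is the center of a square $P$. We call $n$ a \emph{depth}. Depths are integers, and minima over intervals of depths are taken over integers.

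In Sections 2--4, $0<\ve<\frac1{100}$ is fixed, $N$ is a sufficiently large integer, and
\begin{equation*}
\kappa=\lceil\ve^2N\rceil,\qquad h=\lceil\ve N\rceil.
\end{equation*}
Implicit constants may depend on $\ve$, on the dilation factors $\lambda$ and $\Lambda$, on orders of differentiation, and on the fixed data of Section 4. They never depend on $N$, so each of them is eventually smaller than $2^\kappa$. A constant $C$ appearing in an exponent is absolute. A quantity is \emph{negligible} if it is $O_A(2^{-AN})$ for every $A$. A sum of $2^{O(N)}$ uniformly negligible terms is negligible.

\subsection{Uniform measures and radial projections}
A square is \emph{occupied} if it has positive measure. A measure $\mu$ on $[0,1)^2$ with total mass in $[2^{-\kappa},1]$ is \emph{uniform with profile} $g:\{0,\dots,N\}\to\R$ if $g$ is injective and
\begin{equation}\label{eq:uniform}
2^{-n-g(n)-\kappa}\le\mu(Q)\le2^{-n-g(n)+\kappa}
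\end{equation}
for all $0\le n\le N$ and all occupied $Q\in\D_n$. Thus $g$ measures the excess over dimension one. Comparing a square with its descendants gives
\begin{equation}\label{eq:lip}
|g(m)-g(n)|\le|m-n|+2\kappa,\qquad |g(n)|\le n+4\kappa.
\end{equation}

\begin{lem}[Keleti--Shmerkin \cite{KS19}]\label{lem:KS}
Let $\mu$ be a probability measure on $[0,1)^2$. For large $N$ there are at most $2^\kappa$ disjoint Borel sets $A_i$ such that each $\mu|_{A_i}$ is uniform and $\mu(\bigcup_iA_i)\ge1-2^{-\kappa/4}$.
\end{lem}

This is \cite[Corollary 3.5]{KS19}, applied with error parameter $\ve^2/3$ and a block length $T$ that is large in terms of $\ve$. In each of the pieces constructed there, the occupied squares of a given depth have the same mass up to a factor $2^{N/T+O(T)}$. This leaves room to perturb $g$ so that it is injective.

Let $\pi_y(x)=\arg(x-y)$ be the radial projection from $y$.

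\begin{thm}[{Orponen \cite[Theorem 1.13]{Orp19}}]\label{thm:orponen}
Let $\nu$ be a compactly supported probability measure on $\R^2$ with finite $s$-energy, where $1<s<2$, and let $\alpha>2-s$. Then there is $p>1$ such that
\begin{equation*}
\dim_H\{y\notin\spt\nu:\pi_y\nu\notin L^p(\T)\}<\alpha.
\end{equation*}
\end{thm}

\subsection{Fourier lemmas}
For a finite positive measure $\delta$ on $\R$ and $s>0$, let
\begin{equation*}
\En_s(\delta)=s^{-1}(\delta\times\delta)\{(t,t'):|t-t'|\le s\}.
\end{equation*}
This quantity is monotone in $\delta$, and it changes by a bounded factor when $s$ does. With $\varphi_s=s^{-1}1_{[0,s]}$ we have the standard equivalences
\begin{equation}\label{eq:energy}
\En_s(\delta)\approx\|\delta*\varphi_s\|_2^2\approx\int_{|r|\le1/s}|\wh\delta(r)|^2\,dr.
\end{equation}

In the next two lemmas, $I$ is an arc of length $\ell\le2^{-\kappa}$, $\Lambda\ge1$ is a constant, and $\chi$ is a smooth function supported in $2\Lambda I$ with $|\chi^{(j)}|\lesssim\ell^{-j}$ for all $j\geq 0$. Put
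\begin{equation*}
k(v)=\int\chi(\theta)e(-\omega_\theta\cdot v)\,d\theta.
\end{equation*}

\begin{lem}\label{lem:stationary}
Let $\theta_0\in\T$ and $t\ge\ell^{-2}$.
\begin{enumerate}
\item[\textup{(i)}] If neither $\theta_0$ nor $\theta_0+\frac12$ lies in $3\Lambda I$, then $|k(t\omega_{\theta_0})|\lesssim_A(t\ell^2)^{-A}$ for every $A$.
\item[\textup{(ii)}] Otherwise $k(t\omega_{\theta_0})=e(\mp t)m(t)$ with $|m^{(j)}(t)|\lesssim t^{-1/2-j}$. The upper sign occurs when $\theta_0\in3\Lambda I$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), the first derivative of the phase has size $\gtrsim t\ell$ on the support of $\chi$, and the higher derivatives are $O(t)$. Each integration by parts therefore gains $(t\ell^2)^{-1}$.

If $\theta_0\in3\Lambda I$, the substitution $\theta=\theta_0+\ell u$ gives
\begin{equation*}
m(t)=\ell\int\chi(\theta_0+\ell u)\,e(t\ell^2\Phi(u))\,du,\qquad\Phi(u)=\ell^{-2}(1-\cos2\pi\ell u).
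\end{equation*}
Here $|u|\lesssim1$, the amplitude and $\Phi$ have uniformly bounded derivatives, $\Phi(0)=\Phi'(0)=0$, and $\Phi''\approx1$. By stationary phase, the integral is a symbol of order $-\frac12$ in $t\ell^2$. The case $\theta_0+\frac12\in3\Lambda I$ is the same with the opposite sign.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $0\le a\le N$, and let $\zeta$ be supported in $[2^{-a-\kappa-2},2^{2-a}]$ with $|\zeta^{(j)}(t)|\lesssim t^{-j}$. Suppose that $0<r\lesssim2^N$ and $r2^{-a}\ell^2\gtrsim2^{3\kappa}$. Put
\begin{align*}
K(v)&=\zeta(|v|)\chi(\arg v)e(-r|v|),\\
\Omega&=\{-r'\omega_\theta:|r'-r|\le2^{a+2\kappa},\ \theta\in3\Lambda I\}.
\end{align*}
Then $|\wh K|\lesssim2^{-3a/2}r^{-1/2}$ on $\Omega$, and $\int_{\R^2\setminus\Omega}|\wh K|$ is negligible. Moreover, $r/2\le|\xi|\le2r$ for $\xi\in\Omega$.
\end{lem}

\begin{proof}
The last assertion holds because $r\gtrsim2^{a+3\kappa}$.

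If $|\xi|\notin[r/2,2r]$, the gradient of $v\mapsto r|v|+v\cdot\xi$ has size $\gtrsim r+|\xi|$. Each integration by parts in $v$ then gains
\begin{equation*}
\big((r+|\xi|)\,\ell\,2^{-a-\kappa}\big)^{-1}\lesssim2^{-2\kappa}\,r/(r+|\xi|),
\end{equation*}
so this region contributes negligibly.

For $|\xi|\in[r/2,2r]$, polar coordinates give
\begin{equation*}
\wh K(\xi)=2\pi\int\zeta(t)\,e(-rt)\,k(t\xi)\,t\,dt,
\end{equation*}
and $t|\xi|\ell^2\gtrsim2^{2\kappa}$ on the support of $\zeta$. In case (i) of Lemma \ref{lem:stationary} this is negligible. In case (ii) it equals
\begin{equation*}
2\pi\int\zeta(t)\,m(t|\xi|)\,e(-t(r\pm|\xi|))\,t\,dt,
\end{equation*}
which is $O(2^{-3a/2}r^{-1/2})$. If $\xi\notin\Omega$, then $\big|r\pm|\xi|\big|>2^{a+2\kappa}$, and each integration by parts in $t$ gains $O(2^{-\kappa})$.
\end{proof}

\section{Mattila integral theorem}

This section proves the following estimate.

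\begin{thm}\label{thm:mattila}
Let $\mu$ be uniform with profile $g$. There is a partition of $\T$ into dyadic arcs $I$ of a common length $\ell\in[2^{-N/2+2\kappa},2^{-\kappa}]$, and there are Borel sets $X_I\subseteq\R^2$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For $\mu$-almost every $x$, the arcs $I$ with $x\notin X_I$ have total length at most $2^{-\kappa/2}$.
\item[\textup{(ii)}] For every constant $\lambda\ge1$,
\begin{equation*}
\int_{2^N/\lambda}^{\lambda2^N}\Big(\sum_I\int_{\lambda I}|\wh{\mu|_{X_I}}(r\omega_\theta)|^2\,d\theta\Big)^2r\,dr\lesssim2^{-2\min g+C\ve N}.
\end{equation*}
\end{enumerate}
The implicit constant does not depend on $\mu$.
\end{thm}

\subsection{Windows and tests}
For depths $a\le c\le b$, define the costs
\begin{equation*}
L(a,c)=g(c)-\min_{[a,c]}g,\qquad R(c,b)=g(c)-\min_{[c,b]}g.
\end{equation*}
A \emph{window} is a pair of integers $(c,w)$ with $w\ge h$ and $[c-w,c+w]\subseteq[0,N]$, such that
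\begin{equation*}
g(c)=\min_{[c-w+h,\,c+w-h]}g.
\end{equation*}
We call $c$ its center and $w$ its radius. Let $\W[a,b]$ be the set of windows with $[c-w,c+w]\subseteq[a,b]$.

Given a window $(c,w)$ and an occupied square $P\in\D_c$, we say that a direction $\theta$ \emph{passes} if it satisfies the following two conditions.
\begin{itemize}
\item[(T1)] For each depth $a\in[c-w,c]$, at most $2^{L(a,c)+7\kappa}$ occupied squares $P'\in\D_c$ lie in the same square of $\D_a$ as $P$ and satisfy
\begin{equation*}
|(x_P-x_{P'})\cdot\omega_\theta^\perp|\le2^{-c+4\kappa}.
\end{equation*}
\item[(T2)] The pairs $(x,y)\in P\times P$ with $|(x-y)\cdot\omega_\theta|\le2^{-c-w+4\kappa}$ have $\mu\times\mu$ measure at most $2^{-w+R(c,c+w)+7\kappa}\mu(P)^2$.
\end{itemize}
A dyadic arc of length $2^{-w+2\kappa}$ is \emph{good} for $P$ if it contains a direction that passes.

For a set $\W$ of windows, let $w^*$ be the largest radius in $\W$, with $w^*=h$ if $\W$ is empty. The \emph{arcs of} $\W$ are the dyadic arcs of length $\ell=2^{-w^*+2\kappa}$. For such an arc $I$, let $X_I=X_I(\W)$ be the set of points $x$ with the following property: for every $(c,w)\in\W$, the square $P\in\D_c$ containing $x$ is occupied, and the dyadic arc of length $2^{-w+2\kappa}$ containing $I$ is good for $P$. Note that $X_{I+1/2}=X_I$. Removing windows from $\W$ can only enlarge the arcs and the sets $X_I$.

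\begin{lem}\label{lem:fewbad}
For $\mu$-almost every $x$, the arcs $I$ of $\W$ with $x\notin X_I$ have total length at most $2^{-\kappa/2}$.
\end{lem}

\begin{proof}
For $v\ne0$, the directions with $|v\cdot\omega_\theta|\le s$ have measure $O(s/|v|)$. By \eqref{eq:uniform}, a ball of radius $2^{1-n}$ has mass $O(2^{-n-g(n)+\kappa})$, and for $n\le c$ it meets $O(2^{c-n+g(c)-g(n)+2\kappa})$ occupied squares of $\D_c$. Hence the count in (T1) has mean in $\theta$ at most a constant times
\begin{equation*}
\sum_{n=a}^c2^{n-c+4\kappa}\,2^{c-n+g(c)-g(n)+2\kappa}\lesssim N2^{L(a,c)+6\kappa}.
\end{equation*}
Likewise, the measure in (T2) has mean at most a constant times
\begin{equation*}
\sum_{n=c}^{c+w}2^{n-c-w+4\kappa}\,2^{-n-g(n)+\kappa}\mu(P)\lesssim N2^{-w+R(c,c+w)+6\kappa}\mu(P)^2.
\end{equation*}
By Markov's inequality, each condition fails on a set of directions of measure $O(N2^{-\kappa})$. Only $O(N^3)$ conditions involve a given $x$, and an arc that is not good consists entirely of failing directions.
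\end{proof}

\subsection{Localized Mattila integrals}
Write $\mu_{Q,I}=\mu|_{Q\cap X_I}$. For depths $a<b$ and $\lambda\ge1$, define
\begin{align*}
S_\lambda(a,\W;r)&=\sum_{Q\in\D_a}\sum_I\int_{\lambda I}|\wh{\mu_{Q,I}}(r\omega_\theta)|^2\,d\theta,\\
M_\lambda(a,b,\W)&=\int_{2^{b-\kappa}/\lambda}^{\lambda2^b}S_\lambda(a,\W;r)^2\,r\,dr,
\end{align*}
where $I$ runs over the arcs of $\W$. Since $\sum_{Q\in\D_a}\mu(Q)^2\le2^{-a-g(a)+\kappa}$, we have the trivial bound
\begin{equation}\label{eq:trivial}
M_\lambda(a,b,\W)\lesssim2^{2(b-a)-2g(a)+2\kappa}.
\end{equation}

\begin{obs}\label{obs:drop}
If $\W'$ is obtained from $\W$ by removing the windows with center at most $a$, then $M_\lambda(a,b,\W)\lesssim M_\lambda(a,b,\W')$.
\end{obs}

\begin{proof}
Let $Q\in\D_a$, and let $I\subseteq I'$ be arcs of $\W$ and $\W'$ respectively. Then $Q\cap X_I(\W)$ is either empty or equal to $Q\cap X_{I'}(\W')$. Also, $\sum_{I\subseteq I'}1_{\lambda I}\lesssim1_{\lambda I'}$.
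\end{proof}

In the next two subsections, $\chi_I$ is smooth, with $1_{\lambda I}\le\chi_I\le1_{2\lambda I}$ and $|\chi_I^{(j)}|\lesssim\ell^{-j}$. The function $\rho$ is smooth, equals $r$ on $[2^{b-\kappa}/\lambda,\lambda2^b]$, is supported in $[2^{b-\kappa}/(2\lambda),2\lambda2^b]$, and satisfies $0\le\rho(r)\le r$ and $|\rho^{(j)}(r)|\lesssim r^{1-j}$ there. Inequalities are understood up to negligible additive errors.

\subsection{Passing to smaller squares}

\begin{lem}\label{lem:left}
Suppose that $(c,w)\in\W$, that $c-w\le a<c$, and that $c+w^*\le b$. Then
\begin{equation*}
M_\lambda(a,b,\W)\lesssim2^{L(a,c)+C\kappa}M_{2\lambda}(c,b,\W).
\end{equation*}
\end{lem}

\begin{proof}
For occupied $P,P'\in\D_c$ in the same square of $\D_a$, put
\begin{equation*}
B_{I,P,P'}(r)=\iiint\chi_I(\theta)\,e(-r\omega_\theta\cdot(x-x'))\,d\theta\,d\mu_{P,I}(x)\,d\mu_{P',I}(x').
\end{equation*}
Then $S_\lambda(a,\W;r)\le\sum_{I,P,P'}B_{I,P,P'}(r)$. Since $w^*\ge c-a$, we have $2^{-a}\ell\le2^{-c+2\kappa}$. So on the domain of integration,
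\begin{equation}\label{eq:freeze}
\omega_\theta\cdot(x-x')=\omega_I\cdot(x_P-x_{P'})+O(2^{-c+2\kappa}),
\end{equation}
and the same holds with $\omega^\perp$ in place of $\omega$.

Call the triple $(I,P,P')$ \emph{aligned} if $|\omega_I^\perp\cdot(x_P-x_{P'})|\le2^{-c+3\kappa}$. If it is not aligned, the $\theta$-derivative of the phase has size $\gtrsim r2^{-c+3\kappa}$, and the higher derivatives are $\lesssim r2^{-a}\le r2^{-c+2\kappa}/\ell$. For $r\in\spt\rho$, each integration by parts gains
\begin{equation*}
(\ell r2^{-c+3\kappa})^{-1}\lesssim2^{w^*+c-b-4\kappa}\le2^{-4\kappa}.
\end{equation*}
We may therefore keep only the aligned triples.

Now square the sum and integrate against $\rho$. By \eqref{eq:freeze} and integration by parts in $r$, the term $\int B_{I,P,P'}\overline{B_{J,U,U'}}\,\rho\,dr$ is negligible unless
\begin{equation}\label{eq:match}
|\omega_I\cdot(x_P-x_{P'})-\omega_J\cdot(x_U-x_{U'})|\le2^{-c+3\kappa}.
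\end{equation}
For the remaining terms, put $\beta_{I,P}=B_{I,P,P}\ge0$. Cauchy--Schwarz gives
\begin{equation*}
|B_{I,P,P'}B_{J,U,U'}|\le\tfrac12(\beta_{I,P}\beta_{J,U}+\beta_{I,P'}\beta_{J,U'}),
\end{equation*}
and by symmetry it suffices to sum the first product.

Fix $I,P,J,U$ with $\mu_{P,I}\neq0$. Some direction within $2^{-w+2\kappa}$ of the center of $I$ passes for $P$. Every $P'$ with $(I,P,P')$ aligned is counted in (T1) for that direction, so there are at most $2^{L(a,c)+7\kappa}$ choices of $P'$. Once $P'$ is chosen, the alignment of $(J,U,U')$ and \eqref{eq:match} leave $O(2^{6\kappa})$ choices of $U'$. Finally, $\sum_{I,P}\beta_{I,P}(r)\le S_{2\lambda}(c,\W;r)$.
\end{proof}

\subsection{Passing to lower frequencies}

\begin{lem}\label{lem:right}
Suppose that $b-a\ge10h$, that $\W\supseteq\W[a,b]$, and that $w^*\le(b-a)/2$. Suppose also that $c\ge(a+b)/2$ and $(c,b-c)\in\W$. Then, for some $\lambda'$ depending only on $\lambda$ and $\ve$,
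\begin{multline*}
M_\lambda(a,b,\W)\lesssim M_{2\lambda}(a+\kappa,b,\W)\\
+2^{R(c,b)+C\kappa}\Big(2^{-2g(a)+10h}+\max_{a+10h\le n\le c}M_{\lambda'}(a,n,\W[a,n])\Big),
\end{multline*}
where an empty maximum is zero.
\end{lem}

The proof converts the Mattila integral to a count of nearly equal distances, coarsens the count, and converts back.

\begin{proof}
For a set $G$ of pairs, let $\delta_G$ be the image of $(\mu\times\mu)|_G$ under $(x,x')\mapsto|x-x'|$.

\medskip
\noindent\textbf{Step 1: From the Mattila integral to distances.}
With $k_I(v)=\int\chi_I(\theta)e(-\omega_\theta\cdot v)\,d\theta$, we have
\begin{equation*}
S_\lambda(a,\W;r)\le\sum_{Q\in\D_a}\sum_I\iint k_I(r(x-x'))\,d\mu_{Q,I}(x)\,d\mu_{Q,I}(x').
\end{equation*}
By Cauchy--Schwarz in $\theta$, the pairs lying in equal or adjacent squares of $\D_{a+\kappa}$ contribute at most $9S_{2\lambda}(a+\kappa,\W;r)$. This gives the first term of the conclusion. Let $S_{\rm far}(r)$ be the contribution of the other pairs, which we call \emph{far}. They satisfy $2^{-a-\kappa}\le|x-x'|\le2^{1-a}$.

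For a far pair and $r\in\spt\rho$, the bound on $w^*$ gives $r|x-x'|\ell^2\gtrsim2^{2\kappa}$. By Lemma \ref{lem:stationary}(i) and the symmetry $X_{I+1/2}=X_I$, we need only consider pairs in
\begin{equation*}
G=\{(x,x')\text{ far}:x,x'\in X_I\text{ and }\arg(x-x')\in3\lambda I\text{ for some }I\},
\end{equation*}
and only $O(1)$ arcs matter for each pair. Let $v,v'$ be the differences of two such pairs. By Lemma \ref{lem:stationary}(ii),
\begin{equation*}
\Big|\int k_I(rv)\overline{k_J(rv')}\,\rho(r)\,dr\Big|\lesssim2^{a+b+\kappa}.
\end{equation*}
Integration by parts shows that this integral is negligible unless $\big||v|-|v'|\big|\le s$, where $s=2^{-b+2\kappa}$. Thus
\begin{equation}\label{eq:step1}
\int|S_{\rm far}(r)|^2\rho(r)\,dr\lesssim2^{a+3\kappa}\,\En_s(\delta_G).
\end{equation}

\medskip
\noindent\textbf{Step 2: Coarsening.}
Put $w=b-c$, so that $w\le c-a$. Let $G'$ be the union of the products $P\times P'$ of occupied squares of $\D_c$ that meet $G$. Fix one such product. The direction of $x-x'$ varies on it by $O(2^{a+\kappa-c})=O(2^{-w+\kappa})$. By the definition of $G$, all of these directions lie within $O(2^{-w+2\kappa})$ of one direction $\theta$ that passes for $P$ and the window $(c,w)$. For $x,y\in P$ and $x'\in P'$, the mean value theorem gives
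\begin{equation*}
|x-x'|-|y-x'|=(x-y)\cdot\omega_\theta+O(s).
\end{equation*}
By (T2), the image $\delta$ of $\mu|_P$ under $x\mapsto|x-x'|$ therefore satisfies $\En_s(\delta)\le2^{c+R(c,b)+5\kappa}\mu(P)^2$. Integrating in $x'$, and using \eqref{eq:energy} and Minkowski's inequality, we obtain
\begin{equation*}
\|\delta_{P\times P'}*\varphi_s\|_2\lesssim2^{(c+R(c,b)+5\kappa)/2}\mu(P)\mu(P').
\end{equation*}
The function on the left is supported within $O(2^{-c})$ of $|x_P-x_{P'}|$. Group the products according to the dyadic interval of length $2^{-c}$ containing $|x_P-x_{P'}|$. The triangle inequality within each group, and the bounded overlap between groups, give
\begin{equation}\label{eq:step2}
\En_s(\delta_G)\le\En_s(\delta_{G'})\lesssim2^{R(c,b)+5\kappa}\,\En_{2^{-c}}(\delta_{G'}).
\end{equation}

\medskip
\noindent\textbf{Step 3: From distances to Mattila integrals.}
Choose $\zeta$ as in Lemma \ref{lem:kernel}, with $0\le\zeta\le1$ and $\zeta=1$ on $[2^{-a-\kappa-1},2^{1-a}]$. For $a\le n\le c$ and $\Lambda\ge1$, let $G_{n,\Lambda}$ be the set of pairs $(x,x')$ in a common square of $\D_a$ such that, for some arc $I$ of $\W[a,n]$,
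\begin{equation*}
x,x'\in X_I(\W[a,n])\quad\text{and}\quad\arg(x-x')\in\Lambda I.
\end{equation*}
Put $\delta_{n,\Lambda}=\zeta\,\delta_{G_{n,\Lambda}}$. These measures increase as $n$ decreases. The sets $X_I(\W[a,c])$ are unions of squares of $\D_c$, and the arcs of $\W[a,c]$ have length at least $2^{a-c+2\kappa}$. Since $\W[a,c]\subseteq\W$, it follows that $\delta_{G'}\le\delta_{c,4\lambda}$.

We claim that, for $a+10h\le n\le c$,
\begin{equation}\label{eq:step3}
\En_{2^{-n}}(\delta_{n,\Lambda})\lesssim\En_{2^{\kappa-n}}(\delta_{n-\kappa,2\Lambda})+2^{-a+4\kappa}M_{3\Lambda}(a,n,\W[a,n]).
\end{equation}
In proving this, we use the arcs and sets of $\W[a,n]$, and take $\chi_I$ with $1_{\Lambda I}\le\chi_I\le1_{2\Lambda I}$. Let $\delta$ be the distance measure of
\begin{equation*}
\sum_{Q\in\D_a}\sum_I\zeta(|x-x'|)\,\chi_I(\arg(x-x'))\,d\mu_{Q,I}(x)\,d\mu_{Q,I}(x').
\end{equation*}
Then $\delta_{n,\Lambda}\le\delta\lesssim\delta_{n-\kappa,2\Lambda}$. By \eqref{eq:energy}, the left side of \eqref{eq:step3} is $\lesssim\int_0^{2^n}|\wh\delta|^2$, and the part of this integral with $r\le2^{n-\kappa}$ is bounded by the first term on the right.

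Let $2^{n-\kappa}\le r\le2^n$. The arcs have length at least $2^{-(n-a)/2+2\kappa}$, so Lemma \ref{lem:kernel} applies to $K_I(v)=\zeta(|v|)\chi_I(\arg v)e(-r|v|)$. Since $|\wh{\mu_{Q,I}}|$ is even,
\begin{align*}
|\wh\delta(r)|&=\Big|\sum_{Q,I}\int\wh{K_I}(\xi)\,|\wh{\mu_{Q,I}}(\xi)|^2\,d\xi\Big|\\
&\lesssim2^{-3a/2}\,r^{1/2}\int_{|r'-r|\le2^{a+2\kappa}}S_{3\Lambda}(a,\W[a,n];r')\,dr'.
\end{align*}
Squaring, applying Cauchy--Schwarz and integrating in $r$ proves \eqref{eq:step3}.

Apply \eqref{eq:step3} for $n=c,c-\kappa,\dots$ until $n<a+10h$. This takes at most $\ve^{-2}+1$ steps, so $\Lambda$ stays bounded. At the last value of $n$ we use
\begin{equation*}
\En_{2^{-n}}(\delta_{n,\Lambda})\le2^n\Big(\sum_{Q\in\D_a}\mu(Q)^2\Big)^2\le2^{-a-2g(a)+10h+2\kappa}.
\end{equation*}
Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves the lemma.
\end{proof}

\subsection{Proof of the Mattila integral theorem}
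For $b-a\ge2h$, define the potential
\begin{equation*}
V(a,b)=\min\{g(i)+g(j):a\le i,\ i+2h\le j\le b\}.
\end{equation*}
It does not decrease when $[a,b]$ shrinks, and by \eqref{eq:lip},
\begin{equation}\label{eq:Vupper}
V(a,b)\le2g(a)+2h+2\kappa.
\end{equation}

\begin{lem}\label{lem:potential}
Let $a\le c\le b$.
\begin{enumerate}
\item[\textup{(i)}] If $b-c\ge2h$ and $g(c)=\min_{[c,b-2h]}g$, then $V(a,b)+L(a,c)\le V(c,b)$.
\item[\textup{(ii)}] If $c-a\ge2h$ and $g(c)=\min_{[a+2h,c]}g$, then $V(a,b)+R(c,b)\le V(a,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $(i,j)$ attain $V(c,b)$. Then $g(i)\ge g(c)$. Replacing $i$ by the minimizer of $g$ on $[a,c]$ gives a pair that is admissible for $[a,b]$ and lowers the sum by at least $L(a,c)$. Part (ii) is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mattila}]
We take the arcs and sets of $\W[0,N]$. Here $h\le w^*\le N/2$, so $\ell$ lies in the stated range. Part (i) is Lemma \ref{lem:fewbad}.

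For (ii), call $(a,b,\W)$ a \emph{state} if $0\le a$, $b\le N$, $b-a\ge2h$, $\W\supseteq\W[a,b]$, and every $(c,w)\in\W$ satisfies $c>a$ and $c+w\le b$. Its \emph{value} is $2^{V(a,b)}M_\lambda(a,b,\W)$. If $b-a<10h$, then \eqref{eq:trivial} and \eqref{eq:Vupper} show that the value is $O(2^{Ch})$.

If $b-a\ge10h$, we bound the value in terms of states with shorter intervals and a larger $\lambda$. Whenever $a$ increases, we use Observation \ref{obs:drop} to remove the windows with center at most $a$, which produces a state again. Negligible errors remain negligible after multiplication by $2^{V}$, by \eqref{eq:lip}.

\medskip
\noindent\textbf{The case $w^*>(b-a)/2$.}
Choose $(c,w^*)\in\W$. Then $c-w^*\le b-2w^*<a$, so Lemma \ref{lem:left} applies, and $b-c\ge w^*>5h$. We claim that
\begin{equation}\label{eq:pay}
V(a,b)+L(a,c)\le V(c,b).
\end{equation}
If $c-w^*+h\le a$, then $L(a,c)=0$ by the definition of a window, and \eqref{eq:pay} follows. Otherwise $c+w^*-h>a+2w^*-2h>b-2h$. Then $g(c)=\min_{[c,b-2h]}g$, and Lemma \ref{lem:potential}(i) gives \eqref{eq:pay}. Hence the value is at most $O(2^{C\kappa})$ times the value of a state on $[c,b]$.

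\medskip
\noindent\textbf{The case $w^*\le(b-a)/2$.}
Let $c$ minimize $g$ on $[a+h,b-h]$, and put $w=\min\{c-a,b-c\}$. Then $(c,w)\in\W[a,b]\subseteq\W$.

If $c\le(a+b)/2$, then $c-w=a$ and $c+w^*\le b$. Lemmas \ref{lem:left} and \ref{lem:potential}(i) again bound the value by $O(2^{C\kappa})$ times the value of a state on $[c,b]$.

If $c>(a+b)/2$, we use Lemma \ref{lem:right}. By Lemma \ref{lem:potential}(ii), $V(a,b)+R(c,b)\le V(a,c)$. The right side is at most $V(a,n)$ for $a+10h\le n\le c$, and it is at most $2g(a)+2h+2\kappa$. So the value is bounded by a constant times the sum of three terms:
\begin{itemize}
\item the value of a state on $[a+\kappa,b]$;
\item $2^{Ch}$;
\item $2^{C\kappa}$ times the largest value of a state $(a,n,\W[a,n])$ with $a+10h\le n\le c$.
\end{itemize}

\medskip
\noindent\textbf{Counting the losses.}
Follow any branch of this recursion. A step from $[a,b]$ to $[a+\kappa,b]$ loses only a constant factor, and there are at most $\ve^{-2}$ such steps. Every other step loses $O(2^{C\kappa})$. Those from the second case shorten the interval by at least $h$, so there are at most $\ve^{-1}$ of them.

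Each step from the first case strictly increases $a$, to the center of a window of radius greater than $5h$. If two such centers $c,c'$ are within $h$ of each other, then $g(c)\le g(c')\le g(c)$, and so $c=c'$ because $g$ is injective. Hence there are at most $\ve^{-1}+1$ steps from the first case.

The depth of the recursion is thus bounded in terms of $\ve$. So are the growth of $\lambda$ and the accumulated constants. The total loss is $O(2^{C\kappa/\ve+Ch})$, and therefore
\begin{equation*}
M_\lambda(0,N,\W[0,N])\lesssim2^{-V(0,N)+C\ve N}\le2^{-2\min g+C\ve N}.\qedhere
\end{equation*}
\end{proof}

\section{Fourier estimate for sums of pinned distances}

Throughout this section $\tau\ne0$ is fixed, and $\mu_1,\mu_2,\nu$ are probability measures with compact supports in $[0,1)^2$. The pins are distributed according to $\nu$. We assume the following conditions for $j=1,2$.
\begin{itemize}
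\item[(C1)] For all balls, $\mu_j(B(y,t))\lesssim t^{\alpha_j}$ and $\nu(B(x,t))\lesssim t^\sigma$, where $0<\alpha_j\le1$ and $0<\sigma\le2$.
\item[(C2)] The supports of $\nu$ and $\mu_j$ are disjoint. For $x\in\spt\nu$ and $y\in\spt\mu_j$, the direction $\arg(x-y)$ lies in the interior of a fixed closed arc $\Theta_j$. No direction in $\Theta_1$ is equal or opposite to a direction in $\Theta_2$.
\item[(C3)] For some $p>1$, $\|\pi_y\nu\|_{L^p(\T)}\lesssim1$ for all $y\in\spt\mu_j$.
\end{itemize}
Let $\gamma_x$ be the image of $\mu_1\times\mu_2$ under $(y,z)\mapsto|x-y|+\tau|x-z|$. We write $\|\cdot\|$ for total variation.

\begin{prop}\label{prop:shell}
There is $\eta>0$ such that, for every large $N$, there are measures $\gamma_x^N$, $x\in\spt\nu$, with
\begin{align}
\int\|\gamma_x-\gamma_x^N\|\,d\nu(x)&\lesssim2^{-\eta N},\label{eq:L1}\\
\int\int_{2^{N-2}\le|r|\le2^N}|\wh{\gamma_x^N}(r)|^2\,dr\,d\nu(x)&\lesssim2^{(3-\alpha_1-\alpha_2-\sigma+C\ve)N}.\label{eq:L2}
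\end{align}
\end{prop}

\subsection{Discarding directions}
Decompose $\mu_1$ and $\mu_2$ by Lemma \ref{lem:KS}. Let $\mu$ be a uniform piece of $\mu_j$, and let $I$ and $X_I$ be its arcs and sets from Theorem \ref{thm:mattila}. Choose a smooth partition of unity $\{\psi_I\}$ on $\T$, with $\psi_I\ge0$ supported in $2I$ and $|\psi_I^{(i)}|\lesssim\ell^{-i}$ for all $i$. For $x\in\spt\nu$, let $\delta_x^\mu$ be the image under $y\mapsto|x-y|$ of
\begin{equation*}
\Big(\sum_I\psi_I(\arg(x-y))\,1_{X_I}(y)\Big)\,d\mu(y).
\end{equation*}
Let $\delta_{j,x}$ be the sum of $\delta_x^\mu$ over the pieces $\mu$ of $\mu_j$. We define $\gamma_x^N$ to be the image of $\delta_{1,x}\times\delta_{2,x}$ under $(t,t')\mapsto t+\tau t'$.

\begin{proof}[Proof of \eqref{eq:L1}]
The weight in parentheses lies in $[0,1]$. It equals $1$ unless $\arg(x-y)\in2I$ for some $I$ with $y\notin X_I$. For $\mu$-almost every $y$, these directions have measure at most $2^{1-\kappa/2}$. By (C3) and H\"older's inequality, the corresponding pins $x$ have $\nu$-measure $O(2^{-\kappa(1-1/p)/2})$.

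Now integrate in $y$, sum over the pieces, and add the mass $2^{-\kappa/4}$ left out by Lemma \ref{lem:KS}. This gives $\int(1-\|\delta_{j,x}\|)\,d\nu(x)\lesssim2^{-\eta N}$ for some $\eta=\eta(\ve,p)>0$. Since $\gamma_x^N\le\gamma_x$, we have $\|\gamma_x-\gamma_x^N\|=1-\|\delta_{1,x}\|\,\|\delta_{2,x}\|$, and \eqref{eq:L1} follows.
\end{proof}

\subsection{The bilinear estimate}
As a function of the pin $x$, the Fourier coefficient $\wh{\delta_x^\mu}(r)$ is a wave with frequencies near a circle of radius $r$. The waves coming from $\mu_1$ and $\mu_2$ reach the pin from transversal directions, which lets us estimate their product.

\begin{proof}[Proof of \eqref{eq:L2}]
There are at most $2^{2\kappa}$ pairs of pieces, so it suffices to treat one piece $\mu_j'$ of each $\mu_j$. Write $u_{j,r}(x)$ for the Fourier transform of $\delta_x^{\mu_j'}$ at $r$. Since $|u_{j,-r}|=|u_{j,r}|$, we may assume that $\tau>0$, and we must bound
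\begin{equation}\label{eq:goal}
\int_{2^{N-2}}^{2^N}\int|u_{1,r}(x)\,u_{2,\tau r}(x)|^2\,d\nu(x)\,dr.
\end{equation}

Fix a smooth $\zeta$, compactly supported in $(0,4)$, that equals $1$ on all distances between $\spt\nu$ and $\spt\mu_1\cup\spt\mu_2$. For $r\approx2^N$ and $x\in\spt\nu$,
\begin{equation*}
u_{j,r}(x)=\sum_I\big(K_{I,r}*\mu_j'|_{X_I}\big)(x),\qquad K_{I,r}(v)=\zeta(|v|)\psi_I(\arg v)e(-r|v|).
\end{equation*}
By (C2) and compactness, for large $N$ we may restrict the sum to arcs with $3I\subseteq\Theta_j$. Since $r\ell^2\gtrsim2^{4\kappa}$, Lemma \ref{lem:kernel} applies with $a=0$ and $\Lambda=1$. Let $\Omega_{I,r}$ be the set it provides, and define $U_{j,r}$ by
\begin{equation*}
\wh{U_{j,r}}=\sum_I1_{\Omega_{I,r}}\,\wh{K_{I,r}}\,\wh{\mu_j'|_{X_I}}.
\end{equation*}
Then $u_{j,r}-U_{j,r}$ is uniformly negligible on $\spt\nu$. The function $\wh{U_{j,r}}$ is supported in
\begin{equation*}
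A_j(r)=\{-r'\omega_\theta:|r'-r|\le2^{2\kappa},\ \theta\in\Theta_j\}.
\end{equation*}
The sets $\Omega_{I,r}$ have bounded overlap, and $|\wh{K_{I,r}}|\lesssim r^{-1/2}$ on them. Plancherel's theorem and polar coordinates therefore give
\begin{equation}\label{eq:Unorm}
\|U_{j,r}\|_2^2\lesssim T_j(r):=\int_{|r'-r|\le2^{2\kappa}}\sum_I\int_{3I}|\wh{\mu_j'|_{X_I}}(r'\omega_\theta)|^2\,d\theta\,dr'.
\end{equation}

We next use the classical $L^2$ argument for transversal arcs; compare \cite{Fef73}. For fixed $\xi\neq0$, the map $v\mapsto(|v|,|\xi-v|)$ is at most two-to-one. By (C2), its Jacobian has size $\gtrsim1$ on $A_1(r)\cap(\xi-A_2(\tau r))$, so this set has area $O(2^{4\kappa})$. Applying Cauchy--Schwarz to the convolution $\wh{U_{1,r}}*\wh{U_{2,\tau r}}$ and using \eqref{eq:Unorm}, we get
\begin{equation*}
\|U_{1,r}U_{2,\tau r}\|_2^2\lesssim2^{4\kappa}\,T_1(r)\,T_2(\tau r).
\end{equation*}

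The product $F=U_{1,r}U_{2,\tau r}$ has Fourier support in a ball of radius $O(2^N)$. Thus $F=F*\phi_N$, where $\phi_N=2^{2N}\phi(2^N\cdot)$ for a fixed Schwartz function $\phi$. By Cauchy--Schwarz and (C1),
\begin{equation*}
\int|F|^2\,d\nu\lesssim\|F\|_2^2\,\sup_z\int|\phi_N(x-z)|\,d\nu(x)\lesssim2^{(2-\sigma)N}\|F\|_2^2.
\end{equation*}
Up to a negligible error, \eqref{eq:goal} is therefore at most a constant times
\begin{equation}\label{eq:reduced}
2^{(2-\sigma)N+4\kappa}\int_{2^{N-2}}^{2^N}T_1(r)\,T_2(\tau r)\,dr.
\end{equation}

By (C1) and \eqref{eq:uniform}, the profile of $\mu_j'$ satisfies
\begin{equation*}
g(n)\ge(\alpha_j-1)n-\kappa-O(1)\ge-(1-\alpha_j)N-2\kappa.
\end{equation*}
Apply Cauchy--Schwarz in $r'$ and Theorem \ref{thm:mattila}(ii), with $\lambda$ large in terms of $\tau$. This gives
\begin{equation*}
\int_{r\approx2^N}T_j(r)^2\,dr\lesssim2^{-N}\,2^{2(1-\alpha_j)N+C\ve N}.
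\end{equation*}
By one more application of Cauchy--Schwarz, \eqref{eq:reduced} is at most a constant times
\begin{equation*}
2^{(2-\sigma)N}\,2^{-N}\,2^{(2-\alpha_1-\alpha_2)N+C\ve N}=2^{(3-\alpha_1-\alpha_2-\sigma+C\ve)N}.\qedhere
\end{equation*}
\end{proof}

\subsection{Absolute continuity}

\begin{thm}\label{thm:ac}
If \textup{(C1)--(C3)} hold and $\sigma+\alpha_1+\alpha_2>3$, then $\gamma_x$ is absolutely continuous for $\nu$-almost every $x$.
\end{thm}

\begin{proof}
Choose $\ve$ so that the exponent in \eqref{eq:L2} is negative. Let $\Psi$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $[-1,1]$. Let $\Pi_N$ be the Fourier multiplier with symbol $\Psi(2^{-N}r)-\Psi(2^{1-N}r)$. This symbol is supported in $2^{N-2}\le|r|\le2^N$, and the kernels of the $\Pi_N$ are bounded in $L^1$. For any bounded interval $J$,
\begin{equation*}
\|\Pi_N\gamma_x\|_{L^1(J)}\lesssim\|\gamma_x-\gamma_x^N\|+\Leb(J)^{1/2}\,\|\Pi_N\gamma_x^N\|_2.
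\end{equation*}
By Proposition \ref{prop:shell}, the $\nu$-integral of the right side decays exponentially in $N$. So for $\nu$-almost every $x$, the series $\sum_{N\ge1}\Pi_N\gamma_x$ converges in $L^1_{\rm loc}$. As a distribution, its sum differs from $\gamma_x$ by a smooth function.
\end{proof}

\section{Sums of pinned distance sets}

\subsection{The exceptional set}

\begin{proof}[Proof of Theorem \ref{thm:general}]
There is nothing to prove if $d_1+d_2\le1$, so we may assume that $d_1,d_2>0$. Let $0<\alpha_j<d_j$. By Frostman's lemma for analytic sets, there is a probability measure $\mu_j$ with compact support $Y_j'\subseteq Y_j$ and $\mu_j(B(y,t))\lesssim t^{\alpha_j}$. The exceptional set is contained in
\begin{equation*}
H=\{x:\Leb(\Delta_xY_1'+\tau\Delta_xY_2')=0\}.
\end{equation*}
The compact set $\Delta_xY_1'+\tau\Delta_xY_2'$ depends continuously on $x$ in the Hausdorff metric. Its measure is therefore upper semicontinuous in $x$, and $H$ is Borel. Since $\alpha_j$ may be taken arbitrarily close to $d_j$, it suffices to show that $\dim_H(H)\le3-\alpha_1-\alpha_2$.

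Suppose not, and choose $\sigma$ with $3-\alpha_1-\alpha_2<\sigma<\dim_H(H)$. Then $\sigma>1$ and $\sigma+\alpha_j>2$. Let $\nu$ be a probability measure with compact support in $H$ and $\nu(B(x,t))\lesssim t^\sigma$.

Pick distinct points $y_1\in Y_1'$ and $y_2\in Y_2'$. As $\sigma>1$, some $x_0\in\spt\nu$ lies off the line through them. Restrict $\mu_1,\mu_2,\nu$ to sufficiently small closed discs about $y_1,y_2,x_0$, and normalize. After a translation and a dilation of the plane, the supports lie in $[0,1)^2$, and (C1) and (C2) hold.

The measure $\nu$ has finite $s$-energy for all $s<\sigma$, and $\mu_j$ vanishes on sets of dimension less than $\alpha_j$. By Theorem \ref{thm:orponen}, there is $p>1$ such that $\pi_y\nu\in L^p(\T)$ for $\mu_j$-almost every $y$. Restrict each $\mu_j$ to a compact set of positive measure on which this norm is bounded, and normalize again. Now (C3) holds as well.

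By Theorem \ref{thm:ac}, there is $x\in\spt\nu\subseteq H$ for which $\gamma_x$ is absolutely continuous. But $\gamma_x$ is a probability measure supported on $\Delta_xY_1'+\tau\Delta_xY_2'$, which is a null set. This is a contradiction.
\end{proof}

Taking $Y_1=Y_2=E$ gives Theorem \ref{thm:main}, and Corollary \ref{cor:interval} follows from Steinhaus's theorem.

\subsection{Sharpness of the threshold}\label{sec:sharp}
Let $A$ be a set of positive integers that has density one and arbitrarily long gaps. Put
\begin{equation*}
E=\Big\{\sum_{n\in A}\epsilon_n2^{-n}:\epsilon_n\in\{0,1\}\Big\}\times\{0\}.
\end{equation*}
This is a compact set of Hausdorff dimension one. If $A$ misses $(m,m+l]$, then every distance in $E$ lies within $2^{-m-l}$ of $2^{-m}\Z$. Let $\tau$ be rational with denominator $q$, and let $x\in E$. The bounded set $\Delta_xE+\tau\Delta_xE$ lies within $(1+|\tau|)2^{-m-l}$ of $q^{-1}2^{-m}\Z$, so its measure is $O_\tau(2^{-l})$. Since $l$ can be arbitrarily large, this set is null.

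Thus the strict inequality in Theorem \ref{thm:main} is necessary, and the bound of Theorem \ref{thm:general} is attained when $d_1=d_2=1$.

\section{Intervals of distances give short gaps between sums of two squares}

The proof adapts Falconer's lattice example \cite{Fal85}. At each stage we rescale the lattice so that a long gap between sums of two squares falls on a prescribed distance.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
We may assume that $\gamma<\frac12$. Suppose that $[n,n+n^\gamma]$ contains no sum of two squares for arbitrarily large $n$. Choose $u$ with $2-2\gamma<u<2/s_0$, and note that $u>1$. Enumerate the positive rationals as $t_1,t_2,\dots$.

For each $k$, take a large such $n$, and put $m=n+\frac12n^\gamma$ and $q_k=\sqrt m/t_k$. Every $z\in\Z^2$ satisfies $\big||z|^2-m\big|\ge\frac12n^\gamma$, and hence $\big||z|-\sqrt m\big|\gtrsim m^{\gamma-1/2}$. So every distance in $q_k^{-1}\Z^2$ differs from $t_k$ by at least $c_kq_k^{2\gamma-2}$, where $c_k>0$ does not depend on $n$. We take $n$ so large that this exceeds $4q_k^{-u}$, and so that $q_k$ is as large as we like in terms of $q_1,\dots,q_{k-1}$. Let
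\begin{equation*}
F=\{t\in[0,1]:\operatorname{dist}(t,q_k^{-1}\Z)\le q_k^{-u}\text{ for all }k\}.
\end{equation*}

Each interval of generation $k-1$ contains $\gtrsim q_kq_{k-1}^{-u}$ intervals of generation $k$, separated by gaps of length $\gtrsim q_k^{-1}$. If the $q_k$ grow fast enough, the standard estimate for such Cantor sets \cite[Example 4.6]{FalBook} gives $\dim_H(F)\ge1/u$. Therefore $E=F\times F$ is compact and $\dim_H(E)\ge2/u>s_0$.

Every point of $E$ lies within $\sqrt2\,q_k^{-u}$ of $q_k^{-1}\Z^2$, so $t_k\notin\Delta E$ for every $k$. Thus $\Delta E$ contains no positive rational number, and hence no interval. This contradicts the hypothesis.
\end{proof}

\end{document}
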